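# Narrow rings: how many survive in a scattering billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rings of non-interacting particles trapped by a rotating scatterer. Every smooth convex scatterer that rotates about an exterior point produces infinitely many rings, and there are none if the point belongs to the scatterer. For the two-disc model of Benet and Seligman with a small outer disc of radius $d$, we determine how many rings the inner disc leaves untouched. Each has width $O(d)$ and phase space volume of order $d^5$. The other surviving particles occupy a volume of at most $d^6$, up to logarithms, and a volume exactly zero if at most one ring is left.

## 1. Introduction

A hard disc carried around a circle repels every particle it meets, and yet it can hold particles for ever. Benet and Seligman [1,2] proposed this as a mechanism for narrow rings. The radial collision orbits of the disc [3] are born in saddle-center bifurcations, and the islands around the stable ones project onto thin closed strips. A second disc on a smaller orbit removes the strips that reach too far inward. Their simulations show cases with one and with two rings left.

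Linear stability in this system is well understood [4], and Benet and Merlo gave the trace of the return map in closed form [5,6]. In Ref. [7] the KAM theorem is invoked subject to the non-vanishing of a normal form coefficient, and the trapped volume is studied numerically. These analytical results concern the neighborhoods of particular periodic orbits. To our knowledge, it has not been shown that the rest of phase space holds no further rings, and no law for the volume of a ring has been derived.

We shall settle both points for a small outer disc. The main result, Theorem 2, accounts for the entire surviving volume. It shows that the selection rule of Refs. [1,2] is exact in this limit, and that there is a sharp threshold beyond which almost no particle survives. We shall also replace the genericity of ring formation by a necessary and sufficient condition, valid for convex scatterers of any size (Theorem 1).

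Section 2 describes the billiard and its radial orbits, and Section 3 proves that rings form. In Section 4 we introduce the inner disc and state the main result. Section 5 excludes trapping away from the bifurcations, and Section 6 bounds the volume trapped near them. We end by discussing the scope of the results.

## 2. The rotating billiard and its radial orbits

We identify the plane with $\mathbb C$ and write $z\cdot z'=\mathrm{Re}\,\bar zz'$ and $z\times z'=\mathrm{Im}\,\bar zz'$. The scatterer is a compact convex body $K$ with $C^\infty$ boundary, which occupies $e^{it}K$ at time $t$. For a particle with position $q$ and velocity $p$ in the fixed (sidereal) frame, put

$$r=|q|,\quad v=|p|,\quad \theta=\arg q-t,\quad w=p-iq,\quad X=q\cdot p,\quad L=q\times p .$$

Thus $w$ is the velocity relative to the rotating (synodic) frame, with polar components $(\dot r,r\dot\theta)$. The Jacobi integral is

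$$J=\tfrac12v^2-L=\tfrac12\left(|w|^2-r^2\right),\tag{2.1}$$

and between collisions

$$r\dot r=X,\qquad \dot X=v^2,\qquad r^2\dot\theta=L+2J-|w|^2 .\tag{2.2}$$

At a collision with outer unit normal $\nu$, the normal component of $w$ is reversed:

$$p^+-p^-=2(w^+\cdot\nu)\,\nu,\qquad w^+\cdot\nu>0 .\tag{2.3}$$

The jumps of $X$ and $L$ therefore have the signs of $q\cdot\nu$ and $q\times\nu$. Tangential contacts have no effect and are not counted. Vectors at a collision will be referred to the synodic axes.

An orbit is *trapped* if it is bounded and defined for all real times, with finitely many collisions in bounded time intervals. We measure sets of orbits by the Lebesgue volume Vol of their initial conditions, and discard the null set $J=0$. Trapped orbits are then never at rest, so they collide infinitely often in both time directions.

The motion between consecutive collisions is a *flight*. We label it by its departure point, with arc length $s$, and by the tangential component $p_s$ of $p$. The collision map preserves $J$ and the *area* $ds\,dp_s$. A set of flights of duration $T$ fills the volume $\int T\,dJ\,ds\,dp_s$.

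If $0\notin K$, we normalize so that the point of $K$ nearest to the origin is $1$. The wall moves tangentially there. Hence, for $T>0$ not a multiple of $2\pi$, a particle that runs from $1$ to $e^{iT}$ in time $T$ repeats its motion periodically in the synodic frame. These are the *radial orbits* [3]. They stay in the unit disc, and their least distance from the origin is $|\cos(T/2)|$. With $\sigma=\sin(T/2)$, their radial speed $u$ at collisions and their other data are

$$u=\frac{2\sigma^2}{T},\quad v^2=\frac{4\sigma^2}{T^2},\quad L=\frac{\sin T}{T},\quad J=j(T):=\frac{1-\cos T}{T^2}-\frac{\sin T}{T}.\tag{2.4}$$

The angle $\alpha$ of Ref. [1] is given by $T=(2n+1)\pi-2\alpha$.

Put $f=\cot(T/2)-2/T$. Differentiation gives

$$j'=\frac{\sigma^2(1-f^2)}{T},\qquad f'=\frac{2}{T^2}-\frac1{2\sigma^2}<0 .\tag{2.5}$$

At positive multiples of $2\pi$ we have $j'=-1/T$. The critical points of $j$, which we call *folds*, are thus the solutions of $f=\pm1$, as found in Ref. [1], and all are non-degenerate.

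The maxima, $f=-1$, have $T>\pi$ and $|\cos(T/2)|<1/\sqrt2$. There is one minimum $T_n^*\in(2\pi n,2\pi n+\pi/2)$ for each $n\ge1$. Its least distance from the origin and its Jacobi integral are

$$\rho_n=\frac{T_n^*+2}{\sqrt{T_n^{*2}+(T_n^*+2)^2}},\qquad J_n=-\frac{T_n^*+1}{1+(T_n^*+1)^2}.\tag{2.6}$$

The $\rho_n$ decrease strictly to $1/\sqrt2$, with $\rho_1\approx0.784$ and $\rho_2\approx0.753$. The $J_n$ increase strictly to zero, with $J_1>-1/7$. We denote by $\Gamma_n$ the synodic phase space orbit with $T=T_n^*$.

## 3. Stability of the radial orbits: formation of rings

**Theorem 1.** *If $0\in K$, the only trapped particles are those at rest. If $0\notin K$, the elliptic radial orbits form one interval of $T$ adjacent to each fold. Outside a discrete subset of each interval, they are surrounded by invariant tori. Every neighborhood of each of the infinitely many fold orbits contains a positive volume of trapped orbits.*

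The first statement is a virial argument, of the kind used by Morawetz for star-shaped obstacles [8]. If $0\in K$, then $q\cdot\nu\ge0$ on the boundary. By Eqs. (2.2) and (2.3), $r^2$ is a convex function of time. If it is bounded it is constant, and $v=0$.

Now let $0\notin K$. Near its innermost point the boundary is $r=1+\frac12\Lambda\theta^2+O(\theta^3)$, where $\Lambda-1\geq0$ is the curvature. At fixed $J$ we take as section the inward crossings of the unit circle, with canonical coordinates $(\theta,L)$. There $v^2=2(J+L)$ and $u^2=v^2-L^2$. The passage through the unit disc preserves $L$ and advances $\theta$, modulo $2\pi$, by

$$g(J,L)=2\arccos\frac Lv-\frac{2u}{v^2}.$$

Its derivatives are

$$g_L=\frac{2}{uv^2}\left(\frac{2u^2}{v^2}-2J-1\right),\qquad g_J=g_L+\frac{2(L+2J)}{uv^2}.\tag{3.1}$$

For small $\theta$, the passage outside the unit circle lasts a time $O(\theta^2)$ and contains one transversal collision. By Eq. (2.3) it is a smooth map of the form

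$$\theta\mapsto\theta+O(\theta^2),\qquad L\mapsto L+2u\Lambda\theta+O(\theta^2).\tag{3.2}$$

The return map $P$ is the composition of the two passages. On a radial orbit, Eqs. (2.4) and (3.1) give

$$\mathrm{Tr}\,DP=2+2u\Lambda g_L=2-\Lambda h(T),\qquad h=T^2(f^2-1).$$

For a disc this is the formula of Ref. [5]. We have $h'=-T^2(1+f^2)\cot(T/2)$, while $h$ tends to $0$ at $T=0$ and to $+\infty$ at the positive multiples of $2\pi$. The condition $0<\Lambda h<4$ therefore defines exactly one interval adjacent to each fold.

On radial orbits $L+2J=-uf$. At a fold, then, $g_L=0$ and $g_J\ne0$. Differentiating the identity $g(j(T),L(T))=\text{const}$ twice at the fold gives $g_Jj''+g_{LL}L'^2=0$. Hence $g_{LL}\neq0$, whatever the shape of $K$.

We shall use Moser's theorem [9] in the following form. Let a smooth area-preserving map be written near an elliptic fixed point as $z\mapsto\lambda z+\sum_{i+l\ge2}a_{il}z^i\bar z^l$. Assume that $\lambda^m\ne1$ for $1\le m\le4$, and that the twist coefficient [10]

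$$\chi=a_{21}+\frac{(1-2\lambda)a_{20}a_{11}}{\lambda^2-\lambda}+\frac{|a_{11}|^2}{1-\bar\lambda}+\frac{2|a_{02}|^2}{\lambda^2-\bar\lambda}\tag{3.3}$$

does not vanish. Then every neighborhood of the point contains an invariant curve around it. All area-preserving maps that are sufficiently $C^\infty$-close also have an invariant curve in that neighborhood, enclosing an area bounded away from zero.

Take an elliptic radial orbit close to a fold, and put $\epsilon^2=\Lambda h=-2u\Lambda g_L$. In the variables $x=2u\Lambda\theta/\epsilon^3$ and $y=(L-L(T))/\epsilon^2$,

$$P(x,y)=(x,y)+\epsilon\,(-y+by^2,\;x)+O(\epsilon^2),\qquad b=u\Lambda g_{LL},\tag{3.4}$$

with a remainder of that size in $C^3$. The coefficient $b$ has a non-zero limit at the fold. Put $z=x+iy$ and make the linear change $\mathrm{id}+O(\epsilon)$ that turns $DP$ into a rotation. Up to errors $O(\epsilon^2)$,

$$\lambda=1+i\epsilon,\qquad a_{20}=a_{02}=-\epsilon b/4,\qquad a_{11}=\epsilon b/2,\qquad a_{21}=0 .$$

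Equation (3.3) yields

$$\chi=-\tfrac{5i}{12}\,b^2\epsilon+O(\epsilon^2)\ne0 .\tag{3.5}$$

This is the usual reduction of a saddle-center bifurcation to a cubic oscillator; compare Ref. [11].

The 3-jet of $P$ at the fixed point involves only finitely many derivatives of the boundary at $1$, so it depends analytically on $T$. Thus $(\lambda^3-1)\chi$ is analytic on the whole elliptic interval, and by Eq. (3.5) its zeros are isolated. The resonances of orders three and four each occur once. For all remaining $T$, Moser's theorem gives arbitrarily small invariant discs on the section. These $T$ correspond to a set of $J$ of positive measure in every neighborhood of the fold value. Integration over $J$ completes the proof of Theorem 1. ∎

## 4. Selection of rings in the two-disc model

We add a disc of radius $d_1$ centered at $R_1e^{i(\omega_1t+\psi)}$, where $R_1>0$ and $\rho=R_1+d_1<1$. The *survivors* are the trapped orbits of $K$ that never enter the interior of this disc. Let $\mathcal S(\rho)$ be the set of trapped orbits of $K$ with $r\ge\rho$ at all times. The sweeping effect described in Ref. [1] can be made precise as follows.

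**Lemma 1.** *For all $\omega_1$ outside a countable set and every $\psi$, the set $Y_\psi$ of survivors equals $\mathcal S(\rho)$ up to a null set.*

*Proof.* Clearly $\mathcal S(\rho)\subset Y_\psi$. Let $\Phi_t$ be the synodic flow on the trapped set, and let $\Omega=\omega_1-1\neq0$. Then $\Phi_tY_\psi=Y_{\psi+\Omega t}$. The unitary group defined by $\Phi_t$ on $L^2$ has countably many eigenfrequencies. We exclude the $\Omega$ that have a non-zero integer multiple among them.

The indicator of $Y_\psi\cap\{|J|\le m\}$ lies in $L^2$ and is fixed by $\Phi_{2\pi/\Omega}$. Its spectral measure is carried by $\Omega\mathbb Z$, and hence by $\{0\}$. It is thus fixed by every $\Phi_t$, and all the sets $Y_\psi$ agree up to null sets.

Intersecting over a countable dense set of phases, we see that almost every survivor avoids the open annulus $|R_1-d_1|<r<\rho$. Since it collides with $K$, it stays outside that annulus. ∎

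By Theorem 1, the $n$th minimum of $j$ contributes a ring to $\mathcal S(\rho)$ whenever $\rho<\rho_n$. For $\rho\le1/\sqrt2$ there are thus infinitely many rings. For larger $\rho$ we ask whether anything else survives.

From now on $K$ is the disc of radius $d$ centered at $R=1+d$. In the notation of Ref. [1], $d=d_2/(R_2-d_2)$ and $\rho=(R_1+d_1)/(R_2-d_2)$.

**Theorem 2.** *Let $1/\sqrt2<\rho<1$ differ from all the $\rho_n$, and let $N$ be the number of $n$ with $\rho_n>\rho$. There are constants $C,d_0>0$, depending only on $\rho$, such that for $d<d_0$ the set $\mathcal S(\rho)$ contains disjoint sets $\mathcal R_1,\dots,\mathcal R_N$ with the following properties.*

1. *The points of $\mathcal R_n$ lie within distance $Cd$ of $\Gamma_n$ and satisfy $|J-J_n|\le Cd^2$.*
2. *$d^5/C\le\mathrm{Vol}\,\mathcal R_n\le Cd^5$.*
3. *The rest of $\mathcal S(\rho)$ has volume at most $d^6|\log d|^C$. If $N\le1$, it has volume zero.*

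In particular, almost nothing survives for $\rho>\rho_1$, and exactly one ring survives for $\rho_2<\rho<\rho_1$. Below, $c$ and $C$ denote positive constants depending only on $\rho$, and $d$ is small.

We define $\mathcal R_n$ as the set of points of $\mathcal S(\rho)$ on flights whose duration $T$ and synodic end points $\gamma,\gamma'$ satisfy

$$|T-T_n^*|\le C_1d,\qquad|\gamma-1|+|\gamma'-1|\le C_1d^2,\tag{4.1}$$

for a sufficiently large constant $C_1$. Since $j'(T_n^*)=0$, property 1 follows at once.

At fixed $J$, a set of flights on which $\gamma$ varies by at most $\delta_1$ and $p$ by at most $\delta_2$ has area at most $C\delta_1\delta_2$. Here $\delta_1\le Cd^2$ and $\delta_2\le Cd$, while $J$ ranges over a length at most $Cd^2$. This gives the upper bound in property 2.

For the lower bound, use $(r-1)/d$, $\theta/d$ and $t/d$ as variables outside the unit circle. The flow, the boundary and the reflection law are then smooth in $d$ up to $d=0$. The same holds for the map (3.2), written in the variables $(\theta/d,L)$. Note that $\Lambda d=R$. Now put

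$$\theta=d^2x,\qquad L=L(T_n^*)+dy,\qquad J=J_n+d^2\eta .$$

As $d\to0$, the map $P$ converges with all derivatives on bounded sets to the Hénon map

$$x'=x+g_J\eta+\tfrac12g_{LL}y^2,\qquad y'=y+2ux',$$

with coefficients evaluated at the fold.

For small $\eta$ of the appropriate sign, this map has an elliptic fixed point with trace close to $2$. The rescaling that led to Eq. (3.4) applies to it, so the hypotheses of Moser's theorem hold for some $\eta=\eta_0$. For $\eta$ in a fixed interval about $\eta_0$ and all small $d$, the map $P$ therefore has an invariant disc of $(x,y)$-area at least $c$. Its flights satisfy (4.1) and stay in $r\ge\rho_n-Cd>\rho$. They fill a volume at least $c\,d^2\cdot d\cdot d^2$. It remains to prove property 3.

## 5. Absence of trapping away from the folds

All orbits in this section and the next belong to $\mathcal S(\rho)$. Collision $k$ occurs at $\gamma_k=R+d\nu_k=r_ke^{i\theta_k}$. Flight $k$ joins collisions $k$ and $k+1$, and has duration $T_k$ and angular momentum $L_k$. We note that

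$$r_k^2=1+2Rd\,(1+\mathrm{Re}\,\nu_k),\qquad\gamma_k\times\nu_k=R\,\mathrm{Im}\,\nu_k .\tag{5.1}$$

A flight from $\gamma$ to $\gamma'$ leaves with velocity $p=(e^{iT}\gamma'-\gamma)/T$ and arrives with velocity $e^{-iT}p$. Hence

$$J=F(T,\gamma,\gamma'):=\frac{|e^{iT}\gamma'-\gamma|^2}{2T^2}-\frac{\gamma\times e^{iT}\gamma'}{T}.\tag{5.2}$$

Write $F=j(T)+H$. Since $H(T,1,1)=0$, for $\gamma,\gamma'\in K$ and $T$ bounded below we have

$$|H|+|H_T|\le Cd/T,\qquad|\nabla_{\gamma,\gamma'}H|\le C/T .\tag{5.3}$$

The midpoint of a flight lies within $2d$ of $(1+e^{iT})/2$, so $|\cos(T/2)|\ge\rho-2d$. Fix $\beta<\pi/2$ with $\cos(\beta/2)<\rho$, such that no $\rho_n$ lies in $[\cos(\beta/2),\rho]$. Every flight then has

$$T\in I_n=[2\pi n-\beta,\,2\pi n+\beta]\quad\text{for some }n\ge0 .$$

The only folds in these intervals are $T_1^*,\dots,T_N^*$. For $n\ge1$ we have $j\ge J_n>-1/7$ on $I_n$. On the positive part of $I_0$ we have $j\le j(\pi/2)<-0.23$.

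We also need a lower bound on $T$. Along a flight starting at $t=0$, the vector $Z=q-Re^{it}$ satisfies $|\ddot Z|=R$, $|Z(0)|=|Z(T)|=d$ and $Z(0)\cdot\dot Z(0)\ge0$. Therefore

$$d^2+|\dot Z(0)|^2T^2\le(d+RT^2/2)^2 .$$

Since $|\dot Z(0)|\ge|w|-d$ and $|w|^2\ge2J+1$ at collisions, we obtain $T\ge\sqrt{\epsilon_0}$ whenever $J\ge-\frac12+\epsilon_0$, for any fixed $\epsilon_0>0$ and small $d$.

**Lemma 2.** *Every orbit with $J\le-1/5$ is radial. These orbits therefore form a null set.*

*Proof.* We first treat $J<-\frac12+\epsilon_0$, where $\epsilon_0$ is a small absolute constant. Put $W=\sup|w|$. Since $-2J\le r^2\le(1+2d)^2$, Eq. (2.1) shows that $W$ is small and that $r$ and $v$ are close to $1$. From $|X|\le rW$ and $\dot X=v^2$ we get $T_k\le3W$. As $|\dot\theta|\le2W$, the continuous angle $\theta$ stays near zero. By Eq. (5.1), $L_k-L_{k-1}$ has the sign of $\theta_k$.

We claim that

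$$0\le L_k+2J\le W^2\quad\text{for all }k.\tag{5.4}$$

Suppose $L_k+2J>W^2$. By Eq. (2.2), $\theta$ increases during flight $k$, so $\theta_{k+1}>0$ or $\theta_k<0$. In the first case $L_{k+1}>L_k$, and by induction $\theta$ increases for ever at a rate bounded below. In the second case the same happens backward in time. Both are impossible. The case $L_k+2J<0$ is symmetric, which proves the claim.

It follows that $|r\dot\theta|\le2W^2$ throughout, and so $|\dot r|\ge W/3$ wherever $|w|\ge W/2$. From any such point, follow the orbit in the time direction in which $r$ increases. We must reach a collision at which $\dot r$ jumps from above $W/3$ to below $-W/3$. By Eq. (2.3), $\nu=-q/r+O(W)$ there, and Eq. (5.1) gives $r^2\le1+CdW^2$.

This bound thus holds for $\sup r^2$, with two consequences. First, $2J+1\ge W^2/2$, so $|\dot r|\ge W/3$ wherever $r\ge1$. Second, all collisions have $\nu_k=-1+O(W)$, and hence $w^+\cdot\nu_k\ge W/4$ and $r_k-1\le CW|\theta_k|$.

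Each flight therefore starts inward, crosses the unit disc and ends outward. Outside the unit circle $|d\theta/dr|\le CW$, so

$$\bigl(1+O(W^2)\bigr)\theta_{k+1}-\bigl(1+O(W^2)\bigr)\theta_k=g(J,L_k).$$

On the interval (5.4) we have $v^2=1+O(W^2)$ and $u^2=(2J+1)(1+O(W^2))$. Thus $g_L>0$ there, by Eq. (3.1).

If $g(J,L_k)>0$, then again $\theta_{k+1}>0$ or $\theta_k<0$. In the first case, induction gives $\theta_l\ge g(J,L_k)/2$ for all $l\ge k+2$. Then $L$ gains a fixed amount at every collision, contradicting (5.4). The second case is the same backward in time, and $g<0$ is symmetric. So $g(J,L_k)=0$ for all $k$. Hence $L_k$ is constant and every $\gamma_k$ equals $1$.

Now let $-\frac12+\epsilon_0\le J\le-\frac15$. By Eq. (5.3), all $T_k$ lie in $[\sqrt{\epsilon_0},\beta]$. Since $j'>0$ on $(0,\pi]$ and $j(0^+)=-\frac12$, there is a unique $T\in(0,\pi)$ with $j(T)=J$. Put $e=\sup_k|\gamma_k-1|$. Equation (5.3) gives $|T_k-T|\le Ce$, so at every collision $p^+-p^-=-2u+O(e)$, with $u\ge c$. Hence $|\nu_k+1|\le Ce$, that is, $e\le Cde$. Thus $e=0$. ∎

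We are left with $J>-1/5$, where all flights have $n\ge1$. The symbol $\delta$ will denote the difference of a quantity between two orbits.

**Lemma 3.** *If $J>-1/5$, then $T_k\le C/|J|$ and $\mathrm{Re}\,\nu_k<0$, and both $v$ and $|\mathrm{Im}\,\nu_k|$ are at most $\min(1/3,6|J|)$. For two collisions of any two such orbits,*

$$|\delta\gamma|\le d\,(|\delta p^+|+|\delta p^-|).\tag{5.5}$$

*Proof.* The bound on $T_k$ follows from Eq. (5.2). Also $V=\sup v\le(\sqrt2+4d)/(3\pi/2)<1/3$. The vector $w^++w^-$ is tangent to the disc, which means that

$$R\,\mathrm{Im}\,\nu=\tfrac12(p^++p^-)\cdot\nu .\tag{5.6}$$

So $|\mathrm{Im}\,\nu_k|\le V$, and the collisions lie on an inner or an outer arc of the disc.

On the outer arc $X^+>X^-$. If $X^+\ge0$ at such a collision, then $r$ increases and the next collision is again on the outer arc. By induction $X$ keeps increasing and $r$ is unbounded. If $X^+<0$, the same argument applies backward in time. Only the inner arc remains, and $r_k^2-1\le CdV^2$.

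Consider a flight with $v\ge V/2$. If $X$ vanishes on it, its line has distance at least $\rho$ from the origin. Otherwise, the identity $r_{k+1}^2-r_k^2=T_k(X_{\rm start}+X_{\rm end})$ gives $|X|\le CdV^2$ at one end. The squared distance $r^2-X^2/v^2$ is then close to $1$. In both cases $|L|\ge v/2$, so $|J|\ge v/2-v^2/2\ge V/6$.

Finally, $|\delta\,\mathrm{Im}\,\nu|\ge\sqrt{8/9}\,|\delta\nu|$ on the inner arc. Subtracting two copies of Eq. (5.6) gives $(\sqrt{8/9}-\frac13)|\delta\nu|\le\frac12(|\delta p^+|+|\delta p^-|)$, which implies (5.5). ∎

Call a flight *critical* if $|T-T_n^*|<Ad$ for some $n\le N$, with a constant $A$ to be chosen. The points $T_n^*\pm Ad$ cut the $I_n$ into subintervals. The subinterval containing $T$ is the *symbol* of the flight. At given $J$ there are at most $M\le C/|J|$ symbols.

The next lemma uses the contraction principle of the anti-integrable limit, known for small scatterers [12]. That theory shadows chains built from finitely many non-degenerate flights. Here we need all orbits, with estimates that remain uniform as $J\to0$, where collisions become grazing and the number of symbols diverges.

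**Lemma 4.** *The constant $A$ can be chosen so that the following holds for each $J>-1/5$, $J\ne0$, and each $m\ge1$. The flights that have no critical flight within $m$ steps, themselves included, have area at most $C4^{-m}/|J|$.*

*Proof.* Compare two flights with the same $J$ and the same non-critical symbol, and put $e=|\delta\gamma|+|\delta\gamma'|$. We show that their departure velocities, and also their arrival velocities, differ by at most $Be$, where

$$B=C|J|\quad\text{if }|J|<\epsilon_1,\qquad B=\frac{C}{Ad}\quad\text{if }|J|\ge\epsilon_1 .\tag{5.7}$$

Here $\epsilon_1$ is a small constant, and neither it nor $C$ depends on $A$.

Let $|J|<\epsilon_1$. Write $\gamma=re^{i\theta}$, $\gamma'=r'e^{i\theta'}$, $\Theta=T+\theta'-\theta$ and $Q=r'e^{i\Theta}-r$. The two velocities are $e^{i\theta}Q/T$ and $e^{i(\theta'-\Theta)}Q/T$, and Eq. (5.2) reads

$$rr'\sin\Theta=\frac{|Q|^2}{2T}-JT .$$

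Lemma 3 and Eq. (5.1) give $|Q|\le6|J|T$ and $|\delta r|+|\delta r'|\le C|J|e$. Hence

$$|\delta Q|\le C(|\delta\Theta|+|J|e),\qquad|\delta T|\le|\delta\Theta|+Ce .$$

Since $\beta<\pi/2$, we have $\cos\Theta\ge c$ between the two values of $\Theta$. Subtracting the two equations gives

$$|\delta\Theta|\le C|J|\,(e+|\delta Q|+|\delta T|)\le C|J|\,(e+|\delta\Theta|).$$

For small $\epsilon_1$ it follows that $|\delta\Theta|+|\delta Q|\le C|J|e$ and $|\delta T|\le Ce$. Together with $v\le6|J|$, this proves the first case of (5.7).

If $|J|\ge\epsilon_1$, then $T$ is bounded, and $|j'|\ge cAd$ on a non-critical symbol. For large $A$, Eq. (5.3) gives $|F_T|\ge cAd/2$ there, for all $\gamma,\gamma'\in K$. So $|\delta T|\le Ce/(Ad)$, which proves the second case.

Put $\vartheta=4dB$. Then $M\vartheta\le Cd$ in the first case and $M\vartheta\le C/A$ in the second. We fix $A$, and then take $d$ so small that $M\vartheta\le1/2$ in both.

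Let two orbits have the same $J$ and the same non-critical symbols for $|k|\le m$. By (5.5), the numbers $e_k=|\delta\gamma_k|$ satisfy $e_k\le dB(e_{k-1}+2e_k+e_{k+1})$ for $-m<k\le m$. Hence $e_k\le\vartheta\max(e_{k-1},e_{k+1})$. Since all $e_k\le2d$, we get $e_0,e_1\le2d\vartheta^m$, and the velocities on flight $0$ differ by at most $\vartheta^m$.

There are at most $M^{2m+1}$ words of symbols. The total area is therefore at most $CM(M\vartheta)^{2m}\le C4^{-m}/|J|$. ∎

Letting $m\to\infty$, we conclude that almost every orbit of $\mathcal S(\rho)$ has a critical flight. This proves Theorem 2 for $N=0$. For $N\geq1$ it shows that almost every orbit has $|J-J_n|\le Cd$ for some $n\le N$.

## 6. Trapped volume near the folds

Fix $n\le N$ and consider the orbits with $|J-J_n|\le Cd$. Their flight times and their number of symbols are bounded. Constants may now depend on the fixed number $A$.

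Call a flight *near* if $T\in I_n$, and *distant* otherwise. On $I_n$, the quantity $j(T)-J_n$ is comparable to $(T-T_n^*)^2$. A distant flight lies in some $I_{n'}$ with $n'<n$, because $j\ge J_{n'}$ on $I_{n'}$. In particular there are no distant flights for $n=1$. Moreover, $j(T)=J_n+O(d)$ keeps distant flights away from the folds, so $|F_T|\ge c$ between any two with the same symbol.

For any two of these orbits put $\tau_l=\max_{|k|\le l}|\delta T_k|$. Equations (5.5) and (5.3) give

$$|\delta\gamma_k|\le Cd\,(|\delta T_{k-1}|+|\delta T_k|+d),\tag{6.1}$$

$$|\delta j(T_k)-\delta J|\le Cd\,(\tau_{l+1}+d)\qquad(|k|\le l).\tag{6.2}$$

Put $\ell=|\log d|$ and $m_1=\lceil\log_2\ell\rceil$. We shall twice use the following implication, valid for $a\ge d$:

$$\tau_l^2\le Ca\,(\tau_{l+1}+a)\ \text{ for }l<m\quad\Longrightarrow\quad\tau_l\le C'a\ \text{ for }l\le m-m_1 .\tag{6.3}$$

Indeed, $x_l=1+\tau_l/a$ satisfies $x_l\le C\sqrt{x_{l+1}}$ and $x_m\le C/d$. Iterating gives $x_l\le C^2(C/d)^{2^{l-m}}$, which is bounded when $m-l\ge m_1$.

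We first estimate the measure of the distant flights. Let two orbits have the same symbols for $|k|\le m_1+1$. Assume either that $\delta J=0$ or that flight $0$ is critical. In the latter case $|\delta j(T_0)|\le Cd^2$, so (6.2) gives $|\delta J|\le Cd(\tau_1+d)$.

Within any one symbol, $|\delta T|^2\le C(|\delta j|+d^2)$, because the folds are non-degenerate. In both cases, then, (6.2) gives the hypothesis of (6.3) with $a=d$ and $m=m_1+1$. Thus $\tau_1\le Cd$, and

$$|\delta J|\le Cd^2,\qquad|\delta\gamma_0|+|\delta\gamma_1|\le Cd^2 .\tag{6.4}$$

The number of words of this length is at most $\ell^C$. This has two consequences.

- The Jacobi integrals of the orbits with a critical flight are covered by $\ell^C$ intervals of length $Cd^2$. By Lemma 4 this includes almost all orbits.
- At fixed $J$, the distant flights have area at most $d^4\ell^C$. Indeed, for a given word, (6.4) and $|F_T|\ge c$ give $|\delta T_0|\le Cd^2$. Both the departure point and the velocity then vary by at most $Cd^2$.

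The distant flights therefore have measure at most $d^6\ell^C$. The measure is invariant under the collision map. With a larger $C$, the same bound thus holds for all flights within

$$m_2=\lceil5\ell\rceil+m_1+1$$

steps of a distant one.

Consider now any other flight, and give it the index $0$. All flights with $|k|\le m_2$ are near. We compare the orbit with $\Gamma_n$, so that $\tau_l=\max_{|k|\le l}|T_k-T_n^*|$, and (6.2) becomes

$$|j(T_k)-J|\le Cd\,(\tau_{l+1}+d)\qquad(|k|\le l).\tag{6.5}$$

Since $j(T_k)-J_n\ge c(T_k-T_n^*)^2$, we can apply (6.3) with $a=d+|J-J_n|^{1/2}$. Hence $\tau_l\le Ca$ for $l\le m_2-m_1$.

If some flight with $|k|\le5\ell$ is critical, then (6.5) gives $|J-J_n|\le Cda$, and so $a\le Cd$. Then $\tau_1\le Cd$, and (6.1) shows that flight $0$ satisfies (4.1) when $C_1$ is large enough. It belongs to $\mathcal R_n$.

If no such flight is critical, we apply Lemma 4. These flights have measure at most $C4^{-5\ell}\le d^6$.

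Flight times are bounded, so these bounds on measures are also bounds on volumes. Summing over $n\le N$ gives the first assertion of property 3.

Finally, let $N=1$. There are no distant flights, so the last argument applies with $m_2$ arbitrarily large and with the same constants. Every flight of an orbit that has a critical flight therefore lies in $\mathcal R_1$, and the remaining orbits form a null set. This completes the proof of Theorem 2. ∎

## 7. Scope of the scheme and its meaning for narrow rings

For smooth convex scatterers, ring formation requires no genericity. The fold orbits depend only on the distance of the scatterer from the center of rotation. The curvature at the nearest point fixes the intervals of linear stability, and no choice of shape can remove the twist near a fold.

Theorem 2 also shows a limit of the selection mechanism. For a small outer disc, the inner one cannot confine a ring to an arbitrarily thin annulus. Once the gap between the two swept regions falls below about $21.6\%$ of its outer radius, the surviving volume is zero. The rings are narrow because they follow a non-circular closed curve closely. Their weight decreases quickly with the size of the disc. Two powers of $d$ come from the range of the Jacobi integral, two from the collision point and one from the angular momentum.

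Several questions remain open. We give no numerical value for $d_0$, and we exclude the threshold values $\rho=\rho_n$. For $\rho\le1/\sqrt2$ we prove that infinitely many rings survive, but not that they carry most of the volume. As in the sweeping picture of Ref. [1], particles that touch the inner disc are regarded as lost, and we make no claim about orbits trapped by bouncing on both discs. Whether a similar count holds with a central $1/r$ attraction is not addressed by these proofs.
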